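\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Main Lemma}
\newtheorem{assum}{Assumption}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\cI}{\mathcal I}
\newcommand{\cV}{\mathcal V}
\newcommand{\cC}{\mathcal C}

\title{\bf Asymptotic normality for an arbitrary conditional density in a censored single-index model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bouaziz and Lopez (2010) estimated the index of a censored single-index model and proved asymptotic normality when the conditional density is smooth. We remove all regularity assumptions on this density. We construct an estimator which, once studentized, is asymptotically normal whatever the density is. Its variance is bounded, with leading constant one, by the largest Cram\'er--Rao bound in a Hellinger ball around the true density. The radius of the ball is a multiple of the nonparametric rate of estimation. A lower bound of the same form holds around every density. When the Fisher information is finite, the estimator is efficient and improves on that of Bouaziz and Lopez for every truncation bound. When it is infinite, the estimator converges faster than $n^{-1/2}$, and the equivalence between the semiparametric and parametric problems can fail.
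\end{abstract}

\section{Introduction}

A single-index model for a lifetime states that its conditional law depends on one unknown linear combination of the covariates. The Cox and accelerated failure time models are special cases. For complete data, the index was estimated efficiently by Delecroix {\it et al.} (2003). Bouaziz and Lopez (2010) treated a right-censored response. They maximize a kernel pseudo-likelihood with Kaplan--Meier weights, and select a bandwidth and a truncation bound from the data. Their main theorem says that the estimator is asymptotically normal at rate $n^{-1/2}$, with the same limit as if the family of conditional densities were known.

Strzalkowska-Kominiak and Cao (2013) later proposed another likelihood, and Lopez {\it et al.} (2013) studied mean regression with covariate-dependent censoring. Efficient estimators for several indices are due to Ma and Zhu (2013) and, under conditionally independent censoring, to Zhao {\it et al.} (2017), who assume four bounded derivatives. Xu {\it et al.} (2026) quantify the cost of smoothing for a Gaussian design and a smooth regression function.

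All these results differentiate the unknown function with respect to the index. This excludes, for example, a lifetime which cannot end before a guarantee time depending on the index, and whose density jumps at that time. In such models the Fisher information is infinite. Even for a known family, the rate and the limit law then depend on the type of singularity (see Ibragimov and Has'minskii (1981)). A statistician who does not know the density does not know this type either.

In this paper we prove a central limit theorem which holds for every conditional density. Its variance is described by one formula. Let $\eta_n$ be the Hellinger rate at which the density can be estimated, and let $\cV(\eta)$ be the largest Cram\'er--Rao bound among densities within distance $\eta$ of the true one. The variance of our estimator is essentially at most $\cV(C\eta_n)/n$, and no estimator does better than $\cV(\eta_n)/n$ locally uniformly. The procedure uses neither $\eta_n$ nor $\cV$. We weaken the censoring assumption of Bouaziz and Lopez and need no truncation. On the other hand, we ask that the covariates have a density, which they do not require.

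The closest earlier ideas come from the location model. Stone (1975) used a smoothed score to adapt to any symmetric law, including those with infinite information. Gupta {\it et al.} (2023) gave a finite-sample version, and Compton and Valiant (2025) and Wang and Gao (2026) study when the rate for a known density remains attainable. Minimizing Fisher information over a neighborhood goes back to Huber (1964). Rates strictly between $n^{-1/2}$ and the parametric one were found in boundary models by Rei{\ss} and Selk (2017). We also borrow the $\rho$-estimator of Baraud and Birg\'e (2018), differencing between neighbors as in Yatchew (1997), and exchanges within bins as in Kim {\it et al.} (2022).

Section \ref{secmodel} describes the model and the estimator, and section \ref{secresults} gives the asymptotic results. In section \ref{secexamples} we compare variances and work out an example. The variance bound rests on a Main Lemma, proved in section \ref{secmain}. Technical lemmas are collected in section \ref{appendix}.

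\section{Censored regression model and estimation procedure}\label{secmodel}

\subsection{Notations and general setting}

Let $Y$ be a response, $Y_c$ a censoring time with distribution function $G$, and $X=(X_1,W)\in\mathbb R\times\mathbb R^{d-1}$ a bounded vector of covariates. We observe $n$ independent copies of $X$, $Z=Y\wedge Y_c$ and $\delta=\mathbf 1_{Y\le Y_c}$. The first coefficient of the index is fixed to one, and we write
\[
U_\theta=X_1+\theta'W,\qquad U=U_{\theta_0},\qquad e=\theta-\theta_0.
\]
Here $\theta_0$ is interior to a compact set $\Theta\subset\mathbb R^{d-1}$. After rescaling $X$, we have $|W|\le1$ and $|U_\theta|\le1$ on $\Theta$.

Put $V=Z$ if $\delta=1$, and $V=\dagger$ otherwise. Let $\mu$ be Lebesgue measure plus a unit mass at $\dagger$. A {\it link} is a measurable family $g=(g_u)_{u\in\mathbb R}$ of $\mu$-densities.

\begin{assum}\label{amodel}
There is a link $q$ such that $V$ has density $q_U$ given $X$, and $V$ is not independent of $X$.
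\end{assum}

Bouaziz and Lopez assume that $Y$ has a conditional density $f(y,U)$, that $Y$ and $Y_c$ are independent, and that $P(\delta=1|X,Y)=P(\delta=1|Y)$. This gives $q_u(y)=f(y,u)\{1-G(y-)\}$. Assumption \ref{amodel} allows $P(\delta=1|X,Y)$ to be any function of $(Y,U)$. Our upper bounds do not use the particular form of $V$. Thus, if $Y_c$ has a density and is independent of $(X,Y)$, one may take $V=(Z,\delta)$ instead.

We take $q_u$ constant in $u$ on each side of $[-1,1]$. For two densities, let $H(f_1,f_2)$ be the $L^2$ distance between their square roots. For an interval $J$, define
\[
H_J(g,q)^2=\int_JH(g_u,q_u)^2du,\qquad
\omega_J(t)^2=\sup_{|a|\le t}\int_JH(q_u,q_{u+a})^2du.
\]
The function $\omega=\omega_{\mathbb R}$ is subadditive. It tends to zero at zero, by continuity of translations in $L^2$.

Throughout, dyadic numbers are powers of two, and
\[
\ell=\log n,\qquad\lambda=\ell^5,\qquad b_n=2^{-\lceil\ell^2\rceil},\qquad\Lambda=\Theta\cap b_n^3\mathbb Z^{d-1}.
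\]
No power of $\ell$ has been optimized. We use the Laplace kernel $\mathcal L(x)=\exp(-|x|)/2$ and the logistic kernel $K(x)=\{2\cosh(x/2)\}^{-2}$. We write $K_b=b^{-1}K(\cdot/b)$, and likewise $\mathcal L_h$. Convolutions act on $u$. Since $|K'|\le K$, a shift of size $O(b)$ changes $K_b$ by a bounded factor. The positive constants $c$ and $C$ may change from line to line, and depend neither on $n$ nor on the number $\varepsilon$ used below.

Choose an integer $n_1$ with $n/\ell\le n_1\le n/4$. We split the data into two samples of size $n_1$ and a third sample containing the rest.

\subsection{Preliminary estimation of the link}

Fix a countable dictionary of links which is dense for $H_{[-1,1]}$, with weights $\Delta_g\ge0$ such that $\sum_g\exp(-\Delta_g)\le1$. With the convention $0/0=0$, let
\[
\varrho(x,y)=\frac1{64}\,\frac{\sqrt y-\sqrt x}{\sqrt y+\sqrt x}.
\]
On the first sample, let $(\hat g,\tilde\theta)$ minimize, up to an error of one,
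\begin{equation}\label{rho}
\Upsilon(g,\theta)=\sup_{g^*,\theta^*}\Big\{\sum_i\varrho\big(g_{U_{\theta,i}}(V_i),g^*_{U_{\theta^*,i}}(V_i)\big)-\Delta_{g^*}+\Delta_g\Big\}.
\end{equation}
Links range over the dictionary and parameters over $\Lambda$.

\subsection{Estimating functions}

A {\it candidate} consists of two dyadic bandwidths $b_n\le b\le h\le1$ and a trimming function
\[
\chi(u)=\{1-\mathrm{dist}(u,[a_1,a_2])/a_3\}_+^2.
\]
Here $a_1<a_2$ and $a_3>0$ belong to $[-1,1]\cap2^{-j}\mathbb Z$ for some $j$ with $2^j\le\ell$. For each candidate put
\[
\hat g^h=\hat g*\mathcal L_h,\qquad\psi=h\,\partial_u\log\hat g^h,\qquad\phi=(\chi\psi)*K_b,\qquad\bar\phi(u)=\int\phi(\cdot,u)\hat g_u\,d\mu.
\]
We set $\psi=0$ where $\hat g^h=0$. Note that $|\psi|\le1$.

Cut the second and third samples into blocks of size $N=\lfloor n/\lambda^4\rfloor$, dropping incomplete blocks. Given $\theta$, sort a block according to $U_\theta$ and divide it into groups of $\lceil\ell\rceil$ consecutive observations. The last group absorbs the remainder. Let $\bar W_i$ be the mean of $W$ over the {\it other} members of the group of $i$. The statistic of the block is
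\[
T(\theta)=\frac1N\sum_i(W_i-\bar W_i)\{\phi(V_i,U_{\theta,i})-\bar\phi(U_{\theta,i})\}.
\]
Let $\bar T(\theta)$ and $\bar T_3(\theta)$ be its averages over the blocks of the second and third samples. Let $\hat B(\theta)$ be the empirical covariance of $\sqrt N\,T(\theta)$ over the blocks of the second sample. Summing again over the second sample, define
\[
\hat\nu(\theta)^2=\frac1{n_1}\sum_i\{(\chi\psi)^2*K_b\}(V_i,U_{\theta,i})+\int_{-1}^1\bar\phi^2+\frac{\lambda^{10}}n.
\]

\subsection{A preliminary confidence set}

For an irregular link, the mean of $T$ may vanish far from $\theta_0$. We therefore add a second test. Given $\theta$, divide the line into bins of length $\ell^4/n_1$. Pair off, in the order of their labels, the observations of the second sample whose $U_\theta$ fall in the same bin. With $g^\circ=\hat g*K_{b_n}$, put
\[
\Xi(\theta)=\sum_{\text{pairs }(i,j)}\log\Big\{1+\varrho\big(g^\circ_{U_{\theta,i}+(\tilde\theta-\theta)'W_j}(V_i),\ g^\circ_{U_{\theta,i}+(\tilde\theta-\theta)'W_i}(V_i)\big)\Big\}.
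\]
Our confidence set is
\[
\cC=\big\{\theta\in\Lambda:\ \Xi(\theta)\le\lambda,\ \ |\bar T(\theta)|\le\lambda\hat\nu(\theta)/\sqrt n\ \text{ for all candidates}\big\},
\]
replaced by $\Lambda$ if it is empty. Let $\bar\theta$ be its first point in a fixed order, and let $\hat\rho=\mathrm{diam}\,\cC+d\,b_n^3$.

\subsection{Adaptive choice of the candidate}

Take a candidate and a dyadic step $\sigma$. Let $\hat A$ have columns $\{\bar T(\bar\theta+\sigma a)-\bar T(\bar\theta)\}/\sigma$, where $a$ runs over the canonical basis, and write $\hat\nu=\hat\nu(\bar\theta)$. The pair is {\it admissible} if $\hat A$ is invertible and
\begin{gather}
\max(b_n^2,\lambda^3\hat\rho)\le\sigma\le\min(b/10,\lambda^6/\sqrt n),\qquad\|\hat A^{-1}\|\hat\nu/\sqrt n\le\sigma/\lambda^3,\label{adm1}\\
|\bar T(\theta)-\bar T(\bar\theta)-\hat A(\theta-\bar\theta)|\le\lambda\hat\nu/\sqrt n\quad\text{for }\theta\in\Lambda,\ |\theta-\bar\theta|\le\sigma.\label{adm2}
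\end{gather}
Let $n_3\sim n-2n_1$ be the number of observations used in the third sample, and let $\zeta$ be an independent standard normal vector. Each admissible pair provides an estimator and a covariance matrix,
\begin{equation}\label{onestep}
\hat\theta=\bar\theta-\hat A^{-1}\Big\{\bar T_3(\bar\theta)+\frac{\hat\nu\zeta}{\ell\sqrt{n_3}}\Big\},\qquad
\hat\Sigma=\frac{\hat A^{-1}\tilde B(\hat A^{-1})'}{n_3},
\end{equation}
where $\tilde B=\hat B(\bar\theta)+\ell^{-2}\hat\nu^2I$. We add to this list the default choice
\[
\hat\theta=\bar\theta+\ell\hat\rho\,\zeta,\qquad\hat\Sigma=\ell^2\hat\rho^2I.
\]
The final estimator is the one with the smallest $\tr\hat\Sigma$. This selection does not involve the third sample. The noise $\zeta$ protects against degenerate links. It is asymptotically negligible when the information is finite.

\section{Asymptotic results}\label{secresults}

\subsection{Consistency}

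Our only regularity conditions concern the covariates.

\begin{assum}\label{adesign}
\begin{itemize}
\item[(A1)] $X$ has a bounded density $p$, which is continuous and positive on an open convex set $\mathcal X$ and zero elsewhere. The total variation of $p(\cdot,w)$ is integrable in $w$.
\item[(A2)] For some closed ball $\mathcal N$ around $\theta_0$, the function $m_\theta(u)=E[W|U_\theta=u]$ has a version on $\mathcal N\times[-1,1]$ whose gradient in $(\theta,u)$ is H\"older of some order $\kappa\in(0,1]$.
\end{itemize}
\end{assum}

The uniform law on an ellipsoid is an example. Let $J_0$ be the open interval of values taken by $U$ on $\mathcal X$. The nonparametric rate is defined by
\[
\eta_n^2=\inf_g\Big\{H_{[-1,1]}(g,q)^2+\frac{\Delta_g}{n_1}\Big\}+\omega(b_n)^2+\frac{\ell^{210}}n,
\]
where $g$ runs over the dictionary. It tends to zero for every link. The term $\omega(b_n)$ is negligible whenever $\omega(t)$ is bounded by a positive power of $t$.

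\begin{theorem}\label{consistency}
Let Assumptions \ref{amodel} and \ref{adesign} hold, and let $J\subset J_0$ be a compact interval. With probability tending to one, $\cC$ contains the point $\theta_*$ of $\Lambda$ nearest to $\theta_0$, and
\[
|\bar\theta-\theta_0|\le\hat\rho\le C\eta_n,\qquad
H_J(\hat g,q)+\max_{\theta\in\cC}\omega_J(|\theta-\theta_0|)\le C\eta_n.
\]
\end{theorem}

\begin{proof}
Enlarge $J$ so that $q$ is not constant on it. Put $\mathbf H(g,\theta)^2=E\,H(g_{U_\theta},q_U)^2$, and let $z(\theta)$ and $\mathcal K$ be as in Lemma \ref{separation}. By that lemma, $z(\theta)\le C\eta_n$ implies $|e|+\omega_J(|e|)\le C\eta_n$ for large $n$.

\textbf{Step 1.} Apply Lemma \ref{test}, the inequality $\exp\varrho\le(1-\varrho)^{-1}$ and a union bound. With probability tending to one, the sum in (\ref{rho}) is, for all its arguments, at most
\[
n_1\{\mathbf H(g,\theta)^2-\mathbf H(g^*,\theta^*)^2/2048\}+\Delta_g+\Delta_{g^*}+C\ell^2.
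\]
Write $Q=n_1\mathbf H(g,\theta_*)^2+2\Delta_g+C\ell^2$. Then $\Upsilon(g,\theta_*)\le Q$. Since $\varrho$ is antisymmetric, we also have $\Upsilon(\hat g,\tilde\theta)\ge n_1\mathbf H(\hat g,\tilde\theta)^2/2048-Q$. Moreover $\mathbf H(g,\theta_*)\le C\{H_{[-1,1]}(g,q)+\omega(b_n)\}$. Hence $\mathbf H(\hat g,\tilde\theta)\le C\eta_n$, and so $z(\tilde\theta)\le C\eta_n$.

The density of $U_{\tilde\theta}$ is then bounded below on $J$, which gives
\[
H_J(\hat g,q)\le C\{\mathbf H(\hat g,\tilde\theta)+\omega_J(|\tilde\theta-\theta_0|)\}\le C\eta_n.
\]
By (A1), shifting $X_1$ by $t$ moves the law of $X$ by $O(|t|)$ in total variation. By convexity of $H^2$,
\[
\mathbf H(g^\circ,\tilde\theta)^2\le C\int K_{b_n}(t)\{\mathbf H(\hat g,\tilde\theta)^2+|t|+\omega(|t|)^2\}dt\le C\eta_n^2.
\]

\textbf{Step 2.} Fix $\theta\in\Lambda$. Condition on the first sample and on the bin of each observation of the second. The pairs are then independent. Suppose that bin $j$ has probability $P_j$ and contains $k_j$ pairs. A pair enters $\Xi$ through $(v,u,w,w^*)$, where $w^*$ comes from its second member.

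Consider the following ideal law for this vector. The variable $u$ is uniform on the bin. Independently, $w$ and $w^*$ are i.i.d.\ with the law of $W$ given the bin. Finally $v$ has density $q_{u-e'w}$. Let $\epsilon_j$ be the $L^1$ distance between the true and ideal laws. By (A1), $\sum_jP_j\epsilon_j\le C\ell^4/n_1$. Under the ideal law, define
\[
x_j^2=E\,H(g^\circ_{u+(\tilde\theta-\theta)'w},q_{u-e'w})^2,\qquad z_j^2=E\,H(q_{u-e'w},q_{u-e'w^*})^2.
\]
Step 1 gives $\sum_jP_jx_j^2\le C\eta_n^2$. The bins which meet $U_\theta(\mathcal K)$ have $P_j\asymp\ell^4/n_1$. Hence, by Bernstein's inequality, outside an event of probability $C\exp(-\ell^3)$,
\[
\sum k_j\epsilon_j\le C\ell^4,\qquad\sum k_jx_j^2\le Cn_1\eta_n^2,\qquad\sum k_jz_j^2\ge c\,n_1z(\theta)^2.
\]
Apply Lemma \ref{test} under the ideal law. By the symmetry between $w$ and $w^*$, its two distances are $x_j$ and at least $z_j-x_j$. The conditional expectation of $\exp\{-\Xi(\theta)\}$ is therefore at most
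\[
\exp\sum_jk_j(Cx_j^2+C\epsilon_j-cz_j^2)\le\exp\{Cn_1\eta_n^2-cn_1z(\theta)^2\}.
\]
Since $\log|\Lambda|\le C\ell^2$, with probability tending to one $\Xi(\theta)\le\lambda$ implies $z(\theta)\le C\eta_n$, simultaneously on $\Lambda$.

\textbf{Step 3.} It remains to show that $\theta_*$ passes the tests. The term $\varrho$ in $\Xi$ is antisymmetric in $(w,w^*)$, so its ideal mean would vanish if $v$ had density $q_u$. It is also $C/b_n$-Lipschitz in $u$. At $\theta_*$, the change of variable $u\mapsto u+e'w$ thus bounds the ideal mean by $Cb_n^3(b_n^{-1}+n)\le b_n$. The conditional expectation of $\exp\Xi(\theta_*)$ is at most $\exp(C\ell^4)$, so $\Xi(\theta_*)\le\lambda$ with probability tending to one.

The function $F$ defined in (\ref{defF}) below vanishes at $\theta_0$ and is $C/b_n$-Lipschitz. The tests based on $\bar T$ are therefore passed by Lemma \ref{uniform}.
\end{proof}

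\subsection{Asymptotic normality}

Write $w_\theta=W-m_\theta(U_\theta)$ and $w_0=w_{\theta_0}$. Let $\dot m$ be the derivative of $\theta\mapsto m_\theta(U_\theta)$ at $\theta_0$. Let $p_U$ be the density of $U$, and put $S(u)=p_U(u)\Var(W|U=u)$. For every smooth function $a$ we have $E[w_\theta a(U_\theta)]=0$. Differentiating at $\theta_0$ gives
\begin{equation}\label{Sprime}
\partial_uS(u)=-p_U(u)E[\dot m|U=u].
\end{equation}
Thus $S$ is Lipschitz. By (A1), $S\succeq cI$ on each compact subset of $J_0$.

The information of a link $g$ on a compact interval $J\subset J_0$ is
\[
\cI_J(g)=\int_JS(u)\,i_g(u)\,du,\qquad i_g(u)=4\|\partial_u\sqrt{g_u}\|_{L^2(\mu)}^2.
\]
If $u\mapsto\sqrt{g_u}$ has no square integrable weak derivative on $J$, we say that the information is infinite and set $\tr\cI_J(g)^{-1}=0$. If $g$ is constant on $J$, this trace is $+\infty$. Define
\[
\cV_J(\eta)=\cV_J(\eta;q)=\sup\big\{\tr\cI_J(g)^{-1}:\ H_J(g,q)\le\eta\big\}.
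\]

\begin{theorem}\label{maintheorem}
Under Assumptions \ref{amodel} and \ref{adesign}, for every link,
\begin{equation}\label{clt}
\hat\Sigma^{-1/2}(\hat\theta-\theta_0)\Longrightarrow N(0,I).
\end{equation}
Moreover, for every compact interval $J\subset J_0$ and every $\varepsilon>0$, there is a constant $C_\varepsilon$ such that, with probability tending to one,
\begin{equation}\label{oracle}
\tr\hat\Sigma\le\frac{1+\varepsilon}{n-2n_1}\,\cV_J(C_\varepsilon\eta_n).
\end{equation}
\end{theorem}

The choice $n_1=o(n)$ gives the leading constant one. The choice $n_1\asymp n$ gives the best order for $\eta_n$. The following consequence is proved in section \ref{seccor}.

\begin{corollary}\label{efficient}
If $q$ has infinite information on some compact interval of $J_0$, then $\hat\theta-\theta_0=o_P(n^{-1/2})$. If $\int_{-1}^1i_q<\infty$ and $n_1=o(n)$, then, with $\cI=\int S\,i_q$,
\[
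\hat\theta-\theta_0=\frac1n\sum_{i=1}^n\xi_i+o_P(n^{-1/2}),\qquad\xi=\cI^{-1}w_0\,\frac{\partial_uq_U(V)}{q_U(V)}.
\]
In that case $\sqrt n(\hat\theta-\theta_0)\Longrightarrow N(0,\cI^{-1})$.
\end{corollary}

To prove the theorem, we work conditionally on the first sample. For each candidate, put $\nu(\theta)^2=E\hat\nu(\theta)^2$, $\nu=\nu(\theta_0)$, $B(\theta)=N\Var T(\theta)$ and
\begin{equation}\label{defF}
F(\theta)=E[w_\theta\phi(V,U_\theta)],\qquad F_0(\theta)=E[(w_0-\dot me)\phi(V,U_\theta)].
\end{equation}
Subtracting $\bar\phi(U_\theta)$ from $\phi$ does not change $F$. Both functions vanish at $\theta_0$, because $E[w_0|U,V]=0$. Let $A$ be the derivative of $F_0$ at $\theta_0$. From $|K'|\le K$ and (A2), we have $\|A\|\le C\nu/b$ and, for $\theta\in\mathcal N$ with $|e|\le b$,
\begin{equation}\label{local}
\begin{gathered}
\nu(\theta)\asymp\nu,\qquad|F(\theta)-F_0(\theta)|\le C\nu|e|^{1+\kappa},\\
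\|w_\theta\phi(V,U_\theta)-w_0\phi(V,U)\|_2\le C\nu|e|/b.
\end{gathered}
\end{equation}

The bound (\ref{oracle}) is trivial if $q$ is constant on $J$, so we assume that it is not. Fix a trimming function $\chi$ equal to one on $J$, whose support is interior to a compact interval $J'\subset J_0$. Define $\omega_\chi$ like $\omega_J$, with $\chi$ in place of $\mathbf 1_J$. Then, for $0<h\le1$ and $t>0$,
\begin{equation}\label{doubling}
\omega_\chi(h)\ge ch,\qquad\omega_\chi(t)\le C(1+t/h)\,\omega_\chi(h).
\end{equation}
The first inequality follows from Lemma \ref{separation}. For the second, note that $\sqrt\chi$ is Lipschitz. Hence $\omega_\chi(t)$ differs by $O(t)$ from the $L^2$ modulus of continuity of $\sqrt{\chi q}$, which is subadditive.

The next result says that the score of the smoothed link, applied to data from the true link, carries about as much information as the smoothed link has, or more.

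\begin{main}
Let $\varepsilon>0$ be small enough. Suppose that $H_{J'}(\hat g,q)\le C\eta_n$, that $b\le h\to0$, and that $\Omega=\omega_\chi(h)$ satisfies $\omega_\chi(b)+\eta_n\le\varepsilon\Omega$. Then the following holds for large $n$.
\begin{itemize}
\item[(a)] $H_J(\hat g^h,q)^2+h^2\int_Ji_{\hat g^h}+\nu^2\le C\Omega^2$.
\item[(b)] The smallest singular value $\alpha$ of $A$ is at least $c\,\Omega^2/h$, and for $|e|\le b$,
\[
|F(\theta)-Ae|\le C\alpha|e|^2/b+C\nu|e|^{1+\kappa}.
\]
\item[(c)] Let $B_0=E[w_0w_0'\phi(V,U)^2]$. If $0\preceq\tilde B\preceq B_0+C\varepsilon\Omega^2I$, then
\[
\tr\{A^{-1}\tilde B(A^{-1})'\}\le(1+C\varepsilon)\tr\cI_J(\hat g^h)^{-1}.
\]
\end{itemize}
\end{main}

\begin{proof}[Proof of Theorem \ref{maintheorem}]
We condition on the first two samples, and work on the events of Theorem \ref{consistency} (for $J'$) and Lemma \ref{uniform}.

\textbf{Step 1: normality.} For the default choice, $\hat\Sigma^{-1/2}(\hat\theta-\theta_0)=\zeta+O(1/\ell)$. Now take an admissible pair. By Lemma \ref{matched}(a), the bias of $T(\bar\theta)$ is $O(\ell/N)$, which is $o\{\nu/(\ell\sqrt n)\}$ because $\nu\ge\lambda^5/\sqrt n$. Lemma \ref{linear} then gives
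\begin{equation}\label{expansion}
-\sqrt{n_3}\,\hat A(\hat\theta-\theta_0)=\sqrt{n_3}\{\bar T_3(\bar\theta)-E\bar T_3(\bar\theta)\}+\hat\nu\zeta/\ell+o(\nu/\ell).
\end{equation}
The covariance of the right side is $B(\bar\theta)+\ell^{-2}\hat\nu^2I\succeq c\ell^{-2}\nu^2I$. It differs from $\tilde B$ by $O(\ell^{-4}\nu^2)$.

The first term is a normalized sum over at least $\ell^{20}/3$ i.i.d.\ blocks. Their third moments are $O(\ell^6\nu^3)$ by Lemma \ref{matched}(c). Share the Gaussian term equally among the blocks. After standardization, the Lyapunov ratio is $O(\ell^9/\ell^{10})$. Since $n_3^{-1/2}\hat\Sigma^{-1/2}\hat A^{-1}\tilde B^{1/2}$ is orthogonal, (\ref{clt}) follows.

\textbf{Step 2: choice of scales.} For $j=1,2,3$, let $t_j$ be the largest dyadic number with $\omega_\chi(t_j)\le\varepsilon^{-j}\eta_n$. By the definition of $\eta_n$ and by (\ref{doubling}), we have $b_n\le t_j\to0$ and $\omega_\chi(t_j)\asymp\varepsilon^{-j}\eta_n$. The Main Lemma thus applies, with $C\varepsilon$ in place of $\varepsilon$, to $(h,b)=(t_3,t_2)$ and to $(h,b)=(t_2,t_1)$. In both cases, part (a) gives
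\begin{equation}\label{inball}
c\,h^2/\Omega^2\le\tr\cI_J(\hat g^h)^{-1}\le\cV_J(C_\varepsilon\eta_n).
\end{equation}
Every $\theta\in\cC$ satisfies $\omega_\chi(|e|)\le C\eta_n$, hence $|e|\le C\varepsilon t_1$ by (\ref{doubling}).

Put $\pi_n=\lambda^{10}/(\eta_n\sqrt n)\le\lambda^{-11}$. Suppose first that $t_1<\pi_n^2t_3$. The default choice then has trace at most
\[
C\ell^2\pi_n^4t_3^2\le C\ell^2\lambda^{-2}\,t_3^2/(n\eta_n^2).
\]
Together with (\ref{inball}) for $h=t_3$, this proves (\ref{oracle}). Otherwise, one of the two pairs satisfies $b\ge\pi_nh$, and we use it from now on.

\textbf{Step 3: admissibility.} Let $r=\nu/(\alpha\sqrt n)$. By parts (a) and (b), $r\le Ch/(\Omega\sqrt n)$. As $\alpha\le C\nu/b$, we obtain
\[
cb/\sqrt n\le r\le C\min(n^{-1/2},\lambda^{-10}b).
\]
For $\theta\in\cC$ we have $|e|\le C\varepsilon b$, so part (b) gives $|F(\theta)|\ge\alpha|e|/2$. The definition of $\cC$ gives $|F(\theta)|\le C\lambda\nu/\sqrt n$. Therefore $\hat\rho\le C\lambda r$.

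Take a dyadic $\sigma\asymp\lambda^5r$. By part (b), $|F(\theta)-Ae|\le C\nu/\sqrt n$ for $|e|\le2\sigma$. Hence $\bar T(\theta)=Ae+o(\lambda\nu/\sqrt n)$ at the points of $\Lambda$ in this ball. It follows that $\hat A=A+o\{\lambda\nu/(\sigma\sqrt n)\}=A+o(\alpha)$, and that (\ref{adm1}) and (\ref{adm2}) hold.

\textbf{Step 4: the variance.} Put $f=\phi(V,U_{\bar\theta})-\bar\phi(U_{\bar\theta})$. Then
\[
|E[f|X]|\le2(\chi*K_b)(U_{\bar\theta})\,H(q_U,\hat g_{U_{\bar\theta}}).
\]
By Theorem \ref{consistency}, the $L^2$ norm of this variable is at most $C\eta_n+C\exp(-c/b)\le C\varepsilon\Omega$. Also $E[f^2|X]\le E[\phi(V,U_{\bar\theta})^2|X]+E[f|X]^2$. Lemma \ref{matched}(b), (\ref{local}) and Lemma \ref{uniform} now give $\tilde B\preceq B_0+C\varepsilon\Omega^2I$. Since $\hat A^{-1}A\to I$, part (c) and (\ref{inball}) show that this admissible pair has
\[
n_3\tr\hat\Sigma\le(1+C\varepsilon)\cV_J(C_\varepsilon\eta_n).
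\]
The selected trace is no larger, and $\varepsilon$ is arbitrary.
\end{proof}

The proof uses the link only through three facts: $\eta_n\to0$, $\omega_J(t)\ge ct$, and $\omega(t_n)\to0$ whenever $t_n\to0$. The theorem therefore also holds along sequences of links and dictionaries with these properties, and of parameters tending to $\theta_0$.

\subsection{A lower bound}

One might think that $\cV_J$ is pessimistic, because it is attained at links which are less informative than $q$. The next result shows that it is not. The bound persists over links which are arbitrarily informative at finer resolutions.

\begin{theorem}\label{lower}
Let Assumptions \ref{amodel} and \ref{adesign} hold. Let $J\subset J_0$ be a compact interval on which $q$ is not constant, with $P(\delta=1,U\in J)>0$. Let $\eta=\eta(n)\to0$ with $n\eta^2\to\infty$, let $\varepsilon>0$, and let $v_n>0$ be any sequence. For large $n$ there is a set $\mathcal Q_n$ of links, made of $\lceil\exp(2n\eta^2)\rceil$ families with $d-1$ parameters, such that
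\[
H_J(q^*,q)\le3\eta\quad\text{and}\quad\cV_J(c\eta;q^*)\le v_n\qquad\text{for all }q^*\in\mathcal Q_n.
\]
Moreover, every estimator $\check\theta$ based on $(X_i,V_i)_{i\le n}$ satisfies
\[
\sup_{q^*\in\mathcal Q_n}\ \sup_{|\theta-\theta_0|\le C_\varepsilon/\sqrt n}E_{\theta,q^*}|\check\theta-\theta|^2\ge\frac{1-\varepsilon}n\,\cV_J(\eta;q).
\]
\end{theorem}

\begin{proof}
\textbf{Step 1.} Write $\cV=\cV_J(\eta;q)$. It is positive, as one sees by smoothing $q$, and bounded by (\ref{lsc}) below. Choose $g$ with $H_J(g,q)\le\eta$ and $\tr\cI_J(g)^{-1}\ge(1-\varepsilon)\cV$. Extend it continuously by constants outside $J$. Then $\int i_g\asymp1/\cV$.

Let $\tilde m$ be a polynomial within $\varepsilon$ of $m_{\theta_0}$ on $[-1,1]$, and put $\gamma_e(u)=u-e'\tilde m(u)$. Let $e$ vary in the centered cube of half-side $\varepsilon^{-1}\sqrt{\cV/n}$. Denote by $P_e$ the model with parameter $\theta_0+e$ and link $g_{\gamma_e(u)}$. The gradient of $e\mapsto\gamma_e(U_\theta)$ is $w_\theta+O(\varepsilon)$. By (A1) and dominated convergence, the analogue of $S$ for $U_\theta$ tends to $S$ uniformly near $J$. The Fisher information of $P_e$ is thus at most $(1+C\varepsilon)\cI_J(g)$.

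By the van Trees inequality (see Gill and Levit (1995)), the Bayes quadratic risk is at least $\tr(n\bar\cI+\cI_0)^{-1}$. Here $\bar\cI$ is the average information of the model and $\cI_0$ is that of the prior. A product of squared cosines on the cube has $\cI_0\preceq C\varepsilon^2n\,\cI_J(g)$. The Bayes risk is therefore at least $(1-C\varepsilon)\cV/n$.

\textbf{Step 2.} Let $G_u$ be the distribution function of $V$ given $V\ne\dagger$ under $g_u$, and let $r_k$ be the Rademacher functions on $[0,1]$. For $k\le\lceil\exp(2n\eta^2)\rceil$ and a large number $L$, put
\[
g^k_u(y)=g_u(y)\{1+\eta\,\mathbf 1_J(u)\cos(Lu)\,r_k(G_u(y))\},\qquad g_u^k(\dagger)=g_u(\dagger).
\]
Let $\mathcal Q_n$ consist of the links $g^k_{\gamma_e(u)}$. The perturbations are centered and orthogonal under $g_u$. For fixed $e$, the $\chi^2$ divergence from $P_e^{\otimes n}$ of the uniform mixture over $k$ is thus at most $(1+\eta^2)^n\exp(-2n\eta^2)\to0$. We may assume that $\check\theta-\theta_0$ lies in the cube, so that the loss is $O(\varepsilon^{-2}\cV/n)$. The bound of Step 1 then carries over to the mixture.

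\textbf{Step 3.} The distance to $q$ is at most $\eta+\sqrt2\,\eta+C|e|(\int i_g)^{1/2}\le3\eta$. Next, if $J_1$ is interior to $J$ and $t$ is small, any two links $g$ and $g^*$ satisfy
\begin{equation}\label{shift}
\Big\{\int_{J_1}H(g_u,g_{u+t})^2du\Big\}^{1/2}\le2H_J(g,g^*)+\frac t2\Big(\int_Ji_{g^*}\Big)^{1/2}.
\end{equation}
A shift by $t=\pi/L$ reverses the cosine. By continuity of translations, the left side of (\ref{shift}) for $g^k$ exceeds $c\eta$ for all $k$, once $J_1$ and $L$ are large enough. Every link within a small multiple of $\eta$ of $g^k$ thus has $\int i\ge c\eta^2L^2$. The same holds on an interval slightly smaller than $J$. The change of variable $\gamma_e$ affects distances and information only by bounded factors. Hence $\cV_J(c\eta;q^*)\le C/(\eta L)^2$, which is at most $v_n$ for large $L$.
\end{proof}

\section{Comparison of variances and an example}\label{secexamples}

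\subsection{Comparison with Kaplan--Meier weighting}

Consider the setting of Bouaziz and Lopez, with finite information. Let $A_\tau$ be their truncation set and $f^\tau$ the density of $Y$ given $U$ and $Y\in A_\tau$. Their score is $f_1=w_0\,\partial_u\log f^\tau(Y,U)$, multiplied by a trimming indicator which depends on $U$. Since $E[w_0|U,Y]=0$, the martingale term in their i.i.d.\ representation vanishes. Their limiting covariance $\Sigma_\tau$ is therefore the variance of
\[
\xi_\tau=\{E[f_1f_1'\mathbf 1_{A_\tau}(Y)]\}^{-1}\,\frac{\delta\,\mathbf 1_{A_\tau}(Y)\,f_1}{1-G(Y-)}.
\]
On $\{\delta=1,Y\in A_\tau\}$, the scores of $q$ and $f^\tau$ differ by a function of $U$. Hence $E[\xi_\tau\xi']=\cI^{-1}$, and for every $\tau$,
\[
\Sigma_\tau=\cI^{-1}+\Var(\xi_\tau-\xi).
\]
On censored observations $\xi_\tau$ vanishes. The last term is thus nonzero as soon as $P(\delta=0|U)$ is not constant.

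If $Y_c$ has a density and is independent of $(X,Y)$, and if we take $V=(Z,\delta)$, then $\cI^{-1}$ is the efficiency bound of Zhao {\it et al.} (2017).

\subsection{Example: a guarantee time}

Suppose that there is no censoring, and that $Y-U$ is independent of $X$ and has a gamma law with shape $a$ and scale one. The statistician knows only that the link belongs to a class whose metric entropy for $H_{[-1,1]}$ at radius $t$ is $O(t^{-\gamma})$, with $\gamma>0$. Including dyadic nets of this class in the dictionary gives $\eta_n=O(n_1^{-1/(2+\gamma)})$. Countably many classes can be included at once.

If $a>2$, the information is finite and Corollary \ref{efficient} applies. The limit does not depend on $\gamma$.

If $a=2$, then $H(q_u,q_{u+t})^2\sim\frac14t^2\log(1/t)$. Apply (\ref{shift}) with $t=\eta$, inserting the continuous weight $x'S(u)x$ for a vector $x$. Every link $g$ with $H_J(g,q)\le\eta$ is seen to satisfy $\cI_J(g)\succeq\{1-o(1)\}\log(1/\eta)\int_JS$. This value is attained by replacing $\sqrt y$ with $y/\sqrt\eta$ on $[0,\eta]$ in the square root of the gamma density, and normalizing. Thus $\cV_J(\eta)\sim\tr(\int_JS)^{-1}/\log(1/\eta)$. With $n_1=\lceil n/\ell\rceil$, we obtain
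\[
n\log n\ \tr\hat\Sigma\le(2+\gamma)\tr\{E\Var(W|U)\}^{-1}+o_P(1).
\]
Theorem \ref{lower}, at radius $n^{-1/(2+\gamma)}$, gives the same constant. For a parametric family, $\eta_n=n^{-1/2+o(1)}$ and the factor $2+\gamma$ becomes $2$, as in Woodroofe (1972). The local relative efficiency of the semiparametric problem is therefore exactly $2/(2+\gamma)$.

If $a<2$, then $H(q_u,q_{u+t})^2\asymp t^a$, and (\ref{shift}) gives $\cV_J(\eta)\le C\eta^{4/a-2}$. With $n_1=\lfloor n/4\rfloor$, the normal limit (\ref{clt}) holds with a standard error $O_P(n^{-1/2-(2/a-1)/(2+\gamma)})$.

\section{Proof of Main Lemma}\label{secmain}

Put $R=\hat g/\hat g^h-1\ge-1$, with $R=0$ where $\hat g^h=0$, and let $\varphi=\min(R^2,|R|)$. The Laplace kernel gives $h^2\partial_u^2\hat g^h=\hat g^h-\hat g$. Consequently
\begin{equation}\label{riccati}
h\,\partial_u\psi=-\psi^2-R,\qquad\int\psi\,\hat g^h\,d\mu=\int R\,\hat g^h\,d\mu=0.
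\end{equation}
Below, $\psi$, $R$, $\varphi$, $\hat g$, $\hat g^h$ and $\chi$ are evaluated at a point $s$, and $q$ at a point $u$. Define
\[
\mathcal E(s)=\int(\psi^2+\varphi)\hat g^h\,d\mu,\qquad D(s,u)=H(\hat g_s,q_u),\qquad\langle f\rangle=\iint K_b(u-s)f(s,u)\,du\,ds.
\]

\textbf{Step 1: the size of $\mathcal E$.} We have $\int\psi^2\hat g^hd\mu=h^2i_{\hat g^h}(s)$. Also, $\int\varphi\hat g^hd\mu$ lies between one and six times $H(\hat g_s,\hat g^h_s)^2$. Writing
\[
h\,\partial_s\hat g_s^h=\int\mathcal L_h(t)\,\mathrm{sign}(t)\,(\hat g_{s+t}-\hat g_s^h)\,dt
\]
and using the Cauchy--Schwarz inequality and the convexity of $H^2$, we get
\[
\mathcal E(s)\le C\int\mathcal L_h(t)H(\hat g_s,\hat g_{s+t})^2dt.
\]
Replace $\hat g$ by $q$ on $J'$ and use (\ref{doubling}). The tails of the kernel contribute $O\{\exp(-c/h)\}$. This shows that $\int\chi\mathcal E\le C\Omega^2$, and that the unweighted integral of $\mathcal E$ over a neighborhood of the support of $\chi$ tends to zero.

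Conversely, put $D_0(s)=D(s,s)+\mathcal E(s)^{1/2}$. For $|t|\le h$,
\[
H(q_s,q_{s+t})\le D_0(s)+D_0(s+t)+\frac1{2h}\int_{s-h}^{s+h}\mathcal E^{1/2}.
\]
Multiply by the Lipschitz function $\sqrt{\chi(s)}$ and take $L^2$ norms. This gives $\Omega\le C(\int\chi\mathcal E)^{1/2}+C\eta_n+o(h)$. Since $h\le C\Omega$ and $\eta_n\le\varepsilon\Omega$, the first of the following relations holds:
\begin{equation}\label{sizes}
\langle\chi\mathcal E\rangle\asymp\Omega^2,\qquad\langle\chi D^2\rangle\le C\varepsilon^2\Omega^2,\qquad h\langle\sqrt\chi\,(\mathcal E+D^2)\rangle=o(\Omega^2).
\end{equation}
The second follows from $D(s,u)\le D(s,s)+H(q_s,q_u)$ and (\ref{doubling}). The third follows from the Cauchy--Schwarz inequality, because $\langle\mathbf 1_{\chi>0}(\mathcal E+D^2)\rangle\to0$.

\textbf{Step 2: pointwise inequalities.} Let $M(s,u)=\int\psi q\,d\mu$. From $|\psi|\le1$ and (\ref{riccati}), for $0<t<1$,
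\begin{equation}\label{point1}
|M|+\int\psi^2q\,d\mu\le C(\mathcal E+D^2),\qquad
\int\psi^2q\,d\mu\ge(1-t)\int\psi^2\hat g\,d\mu-\frac{D^2}t.
\end{equation}
We also claim that
\begin{equation}\label{point2}
\int Rq\,d\mu\ge\frac78\int\varphi\,\hat g^h\,d\mu-35D^2.
\end{equation}
Put $x^2=\hat g/\hat g^h$ and $y^2=q/\hat g^h$, with $x,y\ge0$. By (\ref{riccati}), it is enough to show that $R(y^2-1)\ge\frac78\varphi-35(x-y)^2$.
\begin{itemize}
\item If $x\le2$, the left side is at least $R^2-4|R||x-y|-3(x-y)^2$, which suffices.
\item If $x>2$ and $y^2\ge2$, it is at least $R=\varphi$.
\item If $x>2$ and $y^2<2$, it is at least $-R$, while $(x-y)^2\ge R/16$.
\end{itemize}
Let $a(s,u)=\int(\psi^2+R)q\,d\mu=-h\,\partial_sM$. Combine (\ref{point2}), (\ref{point1}) for $t=1/2$, and $\int\psi^2\hat g\,d\mu\ge\int(\psi^2/2-\varphi)\hat g^hd\mu$. We obtain
\begin{equation}\label{point3}
a\ge\mathcal E/4-CD^2.
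\end{equation}

We can now prove (a). Its first two terms are bounded by Step 1. By (\ref{sizes}) and (\ref{point1}), $\langle\chi\int\psi^2q\,d\mu\rangle\le C\Omega^2$, which bounds the first term of $\nu^2$. It also bounds $\int\bar\phi^2$, because replacing $\hat g$ by $q$ in $\bar\phi$ costs at most $C\eta_n+C\exp(-c/b)$ in $L^2$. Finally $\lambda^{10}/n\le\eta_n^2$.

\textbf{Step 3: slope and curvature.} Put
\[
\Psi(t,u)=\int\phi(\cdot,u+t)\,q_u\,d\mu=\int K_b(u+t-s)\,\chi M\,ds,
\]
so that $F_0(\theta)=E[(w_0-\dot me)\Psi(e'W,U)]$. Integration by parts gives
\begin{equation}\label{dPsi}
\partial_t\Psi(t,u)=\int K_b(u+t-s)\{M\,\partial_s\chi-\chi a/h\}\,ds.
\end{equation}
Since $|\partial_s\chi|\le C\sqrt\chi$, (\ref{sizes}) and (\ref{point1}) imply
\[
-hA=\bar A+o(\Omega^2),\qquad\text{where }\bar A=\langle S(u)\chi a\rangle\text{ is symmetric.}
\]
Let $\alpha_0=\langle\chi|a|\rangle$. By (\ref{point3}), $\alpha_0\ge c\Omega^2$ and $a\ge|a|-CD^2$. For each $u$ we have $\int\chi|a|\,ds\le C$, because $a=-h\,\partial_sM\ge-1$ and $|M|\le1$. The points $u\notin J'$ thus contribute $O\{\exp(-c/b)\}$ to $\alpha_0$. As $S\succeq cI$ on $J'$, it follows that $\bar A\succeq c\alpha_0I$. Hence $\alpha\ge c\alpha_0/h\ge c\Omega^2/h$.

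By (\ref{dPsi}) and $|K'|\le K$,
\[
E\sup_{|t|\le b}\big\{|\partial_t\Psi(t,U)|+b\,|\partial_t^2\Psi(t,U)|\big\}\le C\alpha_0/h\le C\alpha.
\]
Taylor's formula and (\ref{local}) complete the proof of (b).

\textbf{Step 4: the constant.} By (\ref{riccati}), $h\,\partial_s(\psi^3\hat g^h)=-(3\psi^2R+2\psi^4)\hat g^h$. Moreover
\[
\tfrac32\varphi+2\psi^2R+\tfrac23\psi^4\ge0.
\]
This is clear when $R\ge0$. When $R<0$, the left side equals $\frac32(R+\frac23\psi^2)^2$. Together these two facts give
\[
\psi^2\hat g+\tfrac32\varphi\,\hat g^h\ge\psi^2\hat g^h+\tfrac h3\,\partial_s(\psi^3\hat g^h).
\]
Using (\ref{point2}) and (\ref{point1}) with $t=\varepsilon$, we deduce
\[
\int(\psi^2+2R)q\,d\mu\ge(1-\varepsilon)\Big\{\int(\psi^2+\tfrac14\varphi)\hat g^h\,d\mu+\frac h3\,\partial_s\!\int\psi^3\hat g^h\,d\mu\Big\}-\frac{CD^2}\varepsilon.
\]
Multiply by $S(u)\chi(s)$ and apply $\langle\cdot\rangle$. By Jensen's inequality, $B_0\preceq\langle S\chi\int\psi^2q\,d\mu\rangle$, so the left side is at most $2\bar A-B_0$. The function $S*K_b=S+O(b)$ is Lipschitz. After an integration by parts, the derivative term is $o(\Omega^2)$ by (\ref{sizes}). The last term is $O(\varepsilon\Omega^2)$.

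Define $P=\int S\chi\int(\psi^2+\varphi/4)\hat g^h\,d\mu\,ds$. It satisfies $P\succeq c\Omega^2I$ and $P\succeq h^2\cI_J(\hat g^h)$. The first bound absorbs all the error terms, so that
\[
\tilde B\preceq2\bar A-P_1,\qquad P_1=(1-C\varepsilon)P.
\]
Expanding $(\bar A^{-1}-P_1^{-1})P_1(\bar A^{-1}-P_1^{-1})\succeq0$, we obtain $\bar A^{-1}\tilde B\bar A^{-1}\preceq P_1^{-1}$. Since $A^{-1}=-h\{I+o(1)\}\bar A^{-1}$, this proves (c). \qed

\section{Conclusion}

Asymptotically normal inference on the index requires no regularity of the conditional density. The attainable variance is the Cram\'er--Rao bound of the least informative link within the nonparametric error. The equivalence with the parametric problem found by Bouaziz and Lopez corresponds to the case where this bound has a positive limit at radius zero.

Some questions remain open. The radii in our upper and lower bounds differ by a constant factor. The bounds thus determine the exact variance when $\cV_J$ varies slowly, but only its order when $\cV_J$ behaves like a power. We do not treat discrete covariates, nor censoring which depends on the covariates other than through the index. Finally, the estimator searches a very fine grid and is meant to establish what is attainable. A practical version is still to be found.

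\section{Appendix}\label{appendix}

\subsection{Two Hellinger inequalities}

The first lemma is a variant of the basic inequality of Baraud and Birg\'e (2018).

\begin{lemma}\label{test}
For any densities $f$, $f_1$, $f_2$ on the same measure space,
\[
\int\frac f{1-\varrho(f_1,f_2)}\le\exp\{H(f_1,f)^2-H(f_2,f)^2/2048\}.
\]
\end{lemma}

\begin{proof}
Put $t=64\varrho(f_1,f_2)\in[-1,1]$, $x=H(f_1,f)$ and $z=H(f_1,f_2)$. The identity
\[
4tf_1=f_2-f_1+(t-2)(\sqrt{f_2}-\sqrt{f_1})^2
\]
gives $\int tf_1\le-z^2/4$. Also $\int t^2f_1\le z^2$. Hence $\int tf\le-z^2/4+2xz+x^2\le9x^2-z^2/8$ and $\int t^2f\le2x^2+2z^2$. Conclude with $(1-\varrho)^{-1}\le1+\varrho+2\varrho^2$ and $z^2\ge H(f_2,f)^2/2-x^2$.
\end{proof}

\begin{lemma}\label{separation}
Let $J\subset J_0$ be a compact interval on which $q$ is not constant. Then $\omega_J(t)\ge ct$ for $t\le1$. For a compact set $\mathcal K\subset\mathcal X$, put
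\[
z(\theta)^2=\iiint H(q_{u-e'w},q_{u-e'w^*})^2\,\mathbf 1_{\mathcal K}(u-\theta'w,w)\,\mathbf 1_{\mathcal K}(u-\theta'w^*,w^*)\,du\,dw\,dw^*.
\]
One can choose $\mathcal K$ so that, for all $\theta\in\Theta$ and all links $g$,
\[
c\,\omega_J(|e|\wedge c)\le z(\theta)\le C\,\mathbf H(g,\theta).
\]
\end{lemma}

\begin{proof}
There are an interval $J_1$ and a number $t_0>0$ with $J_1+[-t_0,t_0]\subset J$ and $\omega_{J_1}(t_0)>0$. Cutting a shift into pieces gives $\omega_{J_1}(t_0)\le\lceil t_0/t\rceil\omega_J(t)$, which is the first claim. The upper bound on $z$ follows by inserting $g_u$ in the triangle inequality, since $p\ge c$ on $\mathcal K$.

For the lower bound, take compact intervals $J\subset J_2\subset J_3\subset J_0$, each interior to the next. Choose finitely many closed balls in $\mathcal X$ such that the image under $U$ of Lebesgue measure on their union has a density bounded below on $J_3$. Let $\mathcal K$ be a compact neighborhood of this union. Restrict the integral to first points in the union and to $w-w^*$ in a small ball. With $\tau=c|e|$, this gives
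\[
z(\theta)^2\ge\frac c\tau\int_{-\tau}^\tau\int_{J_3}H(q_u,q_{u+t})^2du\,dt.
\]
For $|a|\le\tau/2$, average the inequality $H(q_u,q_{u+a})\le H(q_u,q_{u+t})+H(q_{u+a},q_{u+t})$ over $|t|\le\tau/2$. We get $\omega_{J_2}(\tau/2)\le Cz(\theta)$. A shift of size $|e|\wedge c$ is a sum of boundedly many shifts of size at most $\tau/2$, and the result follows.
\end{proof}

\subsection{The block statistics}

\begin{lemma}\label{matched}
Let $\theta\in\mathcal N$ and let $f=f(V,X)$ satisfy $|f|\le2$. On one block, put $T=N^{-1}\sum(W_i-\bar W_i)f_i$ and $T_1=N^{-1}\sum w_{\theta,i}f_i$. Then:
\begin{itemize}
\item[(a)] $|ET-E[w_\theta f]|\le C\ell/N$;
\item[(b)] $N\,E|T-T_1|^2\le C\{\|E[f|X]\|_2^2+\|f\|_2^2/\ell+\ell^2/N\}$;
\item[(c)] $|T-E[w_\theta f]|\le C\{\ell^2\|f\|_2/\sqrt N+\ell^4/N\}$ with probability at least $1-C\exp(-\ell^3)$;
\item[(d)] if $E[\xi|X]=0$, then $\Cov(T,\sum\xi_i)=E[w_\theta f\xi']+O(\ell\|\xi\|_2/\sqrt N)$.
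\end{itemize}
\end{lemma}

\begin{proof}
Let $\bar w_i$ be the mean of $w_\theta$ over the other members of the group of $i$, and let $T_2=N^{-1}\sum\bar w_if_i$. The function $m_\theta$ is Lipschitz and the ranges of the groups sum to at most two. Hence $|T-T_1+T_2|\le C\ell/N$.

Condition on all the $U_{\theta,i}$. The observations remain independent and the $w_{\theta,i}$ are centered. So $NT_2$ is a sum over groups of independent centered terms, each bounded by $C\ell$. This gives (a).

For (b), write $f_i=f_i^0+f_i^1$ with $f_i^0=E[f_i|U_{\theta,i}]$. The conditional second moment of $\sum\bar w_if_i^0$ is at most $4\sum(f_i^0)^2$. For $i\ne j$, the product $w_{\theta,j}f_i^1$ is correlated only with itself and with $w_{\theta,i}f_j^1$. The second moment of $\sum\bar w_if_i^1$ is thus at most $CN\|f\|_2^2/\ell$.

The same computation bounds the conditional variance of $NT_2$ by $C\sum E[f_i^2|U_{\theta,i}]$. By Bernstein's inequality, this is at most $C(N\|f\|_2^2+\ell^3)$ with the required probability. Bernstein's inequality for $T_1$, and conditionally for $T_2$, gives (c).

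For (d), let $i\ne j$ and consider the conditional mean of $w_{\theta,j}f_i\xi_k'$. It vanishes for $k\ne j$ because $w_{\theta,j}$ is centered. It vanishes for $k=j$ because $E[\xi|X]=0$.
\end{proof}

\begin{lemma}\label{uniform}
With probability tending to one, uniformly over all candidates and all $\theta\in\Lambda\cap\mathcal N$,
\[
\frac{\hat\nu(\theta)}{\nu(\theta)}=1+o(1),\qquad|\bar T(\theta)-F(\theta)|\le\frac{C\ell^4\nu(\theta)}{\sqrt n},\qquad\|\hat B(\theta)-B(\theta)\|\le\frac{C\nu(\theta)^2}{\ell^4}.
\]
\end{lemma}

\begin{proof}
There are $\exp\{O(\ell^2)\}$ cases, so it suffices to prove each bound outside an event of probability $Cn\exp(-\ell^3)$. The first follows from Bernstein's inequality and $\nu(\theta)\ge\lambda^5/\sqrt n$.

By Lemma \ref{matched}(c), we may truncate $\sqrt N\{T(\theta)-F(\theta)\}$ at $C\ell^2\nu(\theta)$. Since $T$ is bounded, this changes the moments by less than any power of $1/n$. The second sample has at least $\ell^{19}/2$ blocks. Hoeffding's inequality for the truncated variables and their products, together with Lemma \ref{matched}(a), gives the other two bounds.
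\end{proof}

\subsection{Admissible pairs}

Condition (\ref{adm2}) checks linearity only up to the sampling error. Because the logistic kernel is analytic, linearity then holds much more accurately near $\theta_0$.

\begin{lemma}\label{linear}
Suppose that $|\bar\theta-\theta_0|\le\hat\rho$ and that the bounds of Lemma \ref{uniform} hold. Then, uniformly over admissible pairs,
\[
\hat A^{-1}A\to I,\qquad F(\bar\theta)-\hat A(\bar\theta-\theta_0)=o\{\nu/(\ell\sqrt n)\}.
\]
\end{lemma}

\begin{proof}
For a unit vector $a$, let $Q(t)=F_0(\theta_0+ta)-t\hat Aa$, so that $Q(0)=0$. By (\ref{local}) and (\ref{adm1}), $F-F_0=o\{\nu/(\ell\sqrt n)\}$ when $|e|\le2\sigma$. Apply (\ref{adm2}) at the points of $\Lambda$ nearest to $\theta_0$ and to $\theta_0+ta$. Rounding costs $O(b_n)$, since $\|\hat A\|\le Cb_n^{-2}$ and $F_0$ is $C/b_n$-Lipschitz. We obtain
\[
|Q(t)|\le C\lambda\nu/\sqrt n\qquad\text{for }|t|\le\sigma/2.
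\]

The kernel $K$ is holomorphic in the strip $|\mathrm{Im}\,z|<\pi$, and $|K(x+z)|\le CK(x)$ for real $x$ and complex $|z|\le2$. So $t\mapsto F_0(\theta_0+ta)$ is holomorphic and bounded by $C$ on the disc of radius $2b$. Let $k=\lceil\ell^2\rceil$. On $|t|\le b/10$, the Taylor polynomial of degree $k$ approximates $Q$ and its derivative within $Cb_n$.

By Markov's inequality, a real polynomial of degree $k$ bounded by one on $[-1,1]$ has a derivative bounded by $k^2$ there. Therefore
\[
|\partial_tQ(t)|\le C\ell^4\lambda\nu/(\sigma\sqrt n)\qquad\text{for }|t|\le\sigma/2.
\]
At $t=0$, this and (\ref{adm1}) give $\|\hat A^{-1}(A-\hat A)\|\le C\ell^4\lambda^{-2}$. Integrating up to $|\bar\theta-\theta_0|\le\sigma/\lambda^3$ gives the second claim.
\end{proof}

\subsection{The i.i.d.\ representation}\label{seccor}

\begin{proof}[Proof of Corollary \ref{efficient}]
Suppose that $H_J(g_k,q)\to0$. Along a subsequence, either $\int_Ji_{g_k}\to\infty$, or the derivatives of $\sqrt{g_k}$ converge weakly to that of $\sqrt q$. In the second case, every limit point of $\cI_J(g_k)$ dominates $\cI_J(q)$. Hence
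\begin{equation}\label{lsc}
\lim_{\eta\to0}\cV_J(\eta)=\tr\cI_J(q)^{-1}.
\end{equation}
With Theorem \ref{maintheorem}, this proves the first claim. In the second case, letting $J$ increase to $J_0$ gives $n\tr\hat\Sigma\le\tr\cI^{-1}+o_P(1)$.

We next exclude the default choice. Take $\theta_1$ with $|\theta_1-\theta_0|=(n\ell)^{-1/2}$. Since $\omega(t)\le Ct$, the laws of $(X_i,V_i)_{i\le n}$ under $\theta_0$ and $\theta_1$ merge in total variation. Step 3 of the proof of Theorem \ref{consistency} applies to both. With probability tending to one, $\cC$ therefore contains the lattice points nearest to both. The default trace is then at least $c\ell/n$, so it is not selected.

For the selected pair, $\|\hat A^{-1}\|\hat\nu/\ell\le(n_3\tr\hat\Sigma)^{1/2}=O_P(1)$. By (\ref{expansion}), $\sqrt{n_3}(\hat\theta-\theta_0)=Y_n+o_P(1)$. Given the first two samples, $Y_n$ is centered and $\tr\Var Y_n\le\tr\cI^{-1}+o_P(1)$. By (\ref{Sprime}) and an integration by parts,
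\[
A=\iint q_u\,\partial_u(S\phi)\,d\mu\,du=-E[w_0\phi(V,U)\xi']\,\cI.
\]
Let $\bar\xi=n_3^{-1/2}\sum\xi_i$, where the sum runs over the blocks of the third sample. Lemma \ref{matched}(d), (\ref{local}) and Lemma \ref{linear} give
\[
\Cov(Y_n,\bar\xi)=\hat A^{-1}A\,\cI^{-1}+o_P(1)=\cI^{-1}+o_P(1).
\]
As $\Var\bar\xi=\cI^{-1}$, the conditional expectation of $|Y_n-\bar\xi|^2$ is $o_P(1)$. Since $n_3/n\to1$, the representation follows.
\end{proof}

\end{document}
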